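\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{rmk}{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\m{\mathfrak{m}}

\title{Duals of Bruhat Intervals and Kazhdan-Lusztig Atlases in Kac-Moody Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a finite Coxeter group, the dual of a Bruhat interval is again a Bruhat interval. We show that this fails in every infinite irreducible Coxeter group of rank at least three: once $w$ is large relative to $u$, the dual of $[u,w]$ is not an interval in any Coxeter group. This allows us to determine the parabolically twisted Bruhat orders all of whose intervals are ordinary Bruhat intervals. We then show that a Kac-Moody partial flag variety, with its projected Richardson stratification, has Kazhdan-Lusztig varieties as local models only if it is finite dimensional. Thus the twisting in the atlas of Bao and He cannot be removed by any choice of modelling group.
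\end{abstract}

\section{Introduction and Statements of the Main Results}

\subsection{Bruhat intervals and twisted Bruhat orders}
Let $(W,S)$ be a Coxeter system of finite rank, with length function $l$. Let $V$ be its geometric representation, $(\ ,\ )$ the invariant form for which roots are unit vectors, and $\Phi_+$ the set of positive roots. For $x\in W$ put $N(x)=\{\beta\in\Phi_+:x^{-1}\beta<0\}$, so that $|N(x)|=l(x)$. The \textbf{Bruhat graph} has an edge $x\to s_\beta x$ for every $\beta\in\Phi_+\setminus N(x)$, and its transitive closure is the Bruhat order. Our general reference is \cite{BB}.

We call a poset a \textbf{Bruhat interval} if it is isomorphic to an interval in the Bruhat order of some Coxeter group. The \textbf{dual} of a poset is the same set with the order reversed.

Fix $J\subset S$, and let $W_J$ be the subgroup it generates. Reversing the edges $x\to s_\beta x$ with $s_\beta\in W_J$ gives the $J$-twisted Bruhat graph. Its transitive closure is the \textbf{$J$-twisted Bruhat order} \cite{D3,BD}. When $W_J$ is finite, left multiplication by its longest element turns the twisted graph into the ordinary one. When $J=S$, the twisted order is the dual of the Bruhat order.

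\subsection{Kac-Moody partial flag varieties}
Let $G$ be a complex Kac-Moody group, not necessarily symmetrizable, with maximal torus $T$, Borel subgroups $B$ and $B_-$, and Weyl group $W$ \cite{Ku}. In $G/B$ we write $X^w_\circ=BwB/B$, $X^w$ for its closure, and $X_v$ for the closure of $B_-vB/B$. Let $P$ be the parabolic subgroup attached to $J\subset S$, with Weyl group $W_P=W_J$, and let $W^P$ consist of the elements $w$ that are minimal in $wW_P$.

Let $Q_P$ be the set of pairs $(w,v)\in W^P\times W$ with $v\le w$. For such a pair, the projected Richardson variety $\Pi^w_v$ is the image of $X^w\cap X_v$ in $G/P$. It is irreducible of dimension $l(w)-l(v)$. These varieties are the closed strata of a stratification of $G/P$. We have $\Pi^{w'}_{v'}\subset\Pi^w_v$, written $(w',v')\preceq(w,v)$, exactly when
\begin{equation}\label{eq:order}
w'z\le w\quad\text{and}\quad v\le v'z\quad\text{for some }z\in W_P.
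\end{equation}
See \cite{KLS,HL} for finite type and \cite{BH} in general. The Schubert varieties $\Pi^w_e$ exhaust $G/P$.

\subsection{Kazhdan-Lusztig atlases}
Let $M$ be a stratified variety whose minimal strata are points, and order the strata by inclusion of closures. Following \cite{HKL,El,Hu}, but without requiring $M$ to be smooth, a \textbf{Kazhdan-Lusztig atlas} on $M$ consists of a Kac-Moody group $H$ and
\begin{enumerate}[(a)]
\item an embedding $v$ of the dual of the ranked poset of strata into the Weyl group $W_H$, with image the union of the intervals $[v(M),v(f)]$ over the minimal strata $f$;
\item an open cover by neighborhoods $U_f$ of the minimal strata, with stratified isomorphisms $U_f\cong X^{v(f)}_\circ\cap X_{v(M)}\subset H/B_H$.
\end{enumerate}
The Kazhdan-Lusztig varieties appearing in (b) are stratified by their intersections with the $X_y$. The atlas is a \textbf{Bruhat atlas} if $v(M)=e$. A Kazhdan-Lusztig atlas on $M$ restricts to one on each closed stratum.

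For $G$ of finite type, Huang \cite{Hu} proved that $G/P$ has a Kazhdan-Lusztig atlas, with $H$ the loop group of $G$. Such charts were also found by Galashin, Karp and Lam \cite{GKL}. The case of Grassmannians is due to Snider \cite{Sn}, and the poset embedding to He and Lam \cite{HL}. For Kac-Moody $G$, Bao and He \cite{BH} built a \emph{Birkhoff-Bruhat atlas}, in which the model carries a twisted Bruhat order.

\subsection{Main results}
We ask whether the twisting is necessary. There are two questions. Are twisted intervals really more general than Bruhat intervals? Does Huang's theorem extend to any $G/P$ of infinite type, if $H$ may be chosen separately for each Schubert variety? The following theorem is the main step in answering both.

\begin{thm}\label{thm:dual}
Let $W$ be infinite, irreducible, and of rank at least three. For every $u\in W$ there is $x\ge u$ such that, for all $w\ge x$, the dual of $[u,w]$ is not a Bruhat interval.
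\end{thm}

\begin{thm}\label{thm:twist}
Every interval of the $J$-twisted Bruhat order on $W$ is a Bruhat interval if and only if each irreducible component of $W_J$ is finite or infinite dihedral.
\end{thm}

The dihedral exception disappears when we pass from posets to varieties.

\begin{thm}\label{thm:atlas}
Suppose that the Cartan matrix of $G$ is indecomposable and that $P\ne G$. Then all Schubert varieties in $G/P$ have Kazhdan-Lusztig atlases if and only if $G$ is of finite type.

More precisely, in infinite type there is a projected Richardson variety $\Pi$ such that no Schubert variety containing $\Pi$ has a Kazhdan-Lusztig atlas. If moreover $W_P$ is finite and $|S|\ge3$, we can choose $\Pi$ so that condition \textup{(a)} already fails.
\end{thm}

\begin{rmk}
\normalfont Bao and He \cite{BH} observed that Bruhat atlases do not exist for arbitrary Kac-Moody partial flag varieties. Theorem \ref{thm:atlas} goes further: it covers every infinite type and every $P$, allows $v(M)\neq e$, and lets $H$ vary. The atlas of \cite{BH} shows that nothing is lost if twisted models are allowed.
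\end{rmk}

\section{Lines of Roots and Proofs of Theorems \ref{thm:dual} and \ref{thm:twist}}

We regard the roots, up to sign, as points of $\P(V)$. A \textbf{line} $L$ is the set of all roots in a plane spanned by two roots. We write $\langle L\rangle$ for this plane and $W_L$ for the group generated by the reflections $s_\beta$ with $\beta\in L$. We use three results of Dyer \cite{D1,D2}.
\begin{enumerate}[(R1)]
\item A subgroup generated by $r$ reflections is canonically a Coxeter group of rank at most $r$. Its reflections are the reflections of $W$ that it contains.
\item The group $W_L$ is dihedral, and its roots are those of $L$. Put $l_L(x)=|N(x)\cap L|$. Each coset $W_Lx$ has a unique element $x_0$ with $l_L(x_0)=0$. The map $y\mapsto yx_0$ identifies the Bruhat graph of $W_L$ with the subgraph induced on the coset, and the length function of $W_L$ with $l_L$.
\item If four reflections satisfy $t_1t_2=t_3t_4\ne e$, then their roots lie on a line.
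\end{enumerate}
In particular, for $x,y$ in one coset of $W_L$, there is an edge $x\to y$ exactly when $l_L(y)-l_L(x)$ is positive and odd. A \textbf{dihedral interval} is an interval of length at least two in such a coset, for the order transported from $W_L$. It has two elements in each intermediate rank.

We also need coordinates on a line $L$ with $m\le\infty$ points. If $\beta_1$ and $-\beta_0$ are the simple roots of $W_L$, then its roots are the $\pm\beta_j$ with $j\in\Z$, where
\begin{equation}\label{eq:rec}
\beta_{j-1}+\beta_{j+1}=\kappa\beta_j,\qquad \kappa=2(\beta_0,\beta_1),\qquad s_{\beta_a}\beta_j=-\beta_{2a-j}.
\end{equation}
Here $\kappa=2\cos(\pi/m)$ if $m$ is finite, and $\kappa\ge2$ otherwise. The points $\beta_j$ are distinct for distinct $j$ modulo $m$. By the recurrence, the maps $j\mapsto j+c$ and $j\mapsto c-j$ are induced by projective transformations of $\P\langle L\rangle$. Given $x$ with $l_L(x)=k$, we can choose the numbering so that $N(x)\cap L=\{\beta_1,\dots,\beta_k\}$. Then
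\begin{equation}\label{eq:length}
l_L(s_{\beta_j}x)=|2j-k-1|
\end{equation}
for $1\le j\le k$, and for all $j\in\Z$ if $L$ is infinite.

We begin with two general lemmas. The first is essentially \cite[Proposition 3.3]{D2}. We include Dyer's argument, because we need it for maps that reverse the order.

\begin{lemma}\label{lem:graph}
Let $\phi:[u,w]\to[u',w']$ be an anti-isomorphism between intervals in two Coxeter groups. Then $\phi$ is an anti-isomorphism of Bruhat graphs, and it maps each dihedral interval contained in $[u,w]$ onto a dihedral interval.
\end{lemma}

\begin{proof}
Call four distinct vertices with edges $a\to b\to d$ and $a\to c\to d$ a square. By (R3), a square lies in a coset of some $W_L$. Any three of its vertices determine this coset.

Suppose there are edges $a\to b_i\to c_j\to d$ for all $i,j\in\{1,2\}$, with $b_1\ne b_2$ and $c_1\ne c_2$. Then all six vertices lie in one coset, so $a\to d$ is an edge by parity. Conversely, for an edge $a\to d=s_\beta a$ we have
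\[l(d)-l(a)-1=\sum_{L\ni\beta}\bigl(l_L(d)-l_L(a)-1\bigr),\]
because the lines through $\beta$ partition the other points. If the edge is not a covering relation, then $l_L(d)-l_L(a)\ge3$ for some $L$. The coset $W_La$ then contains a configuration as above, made of shorter edges. Thus the edges in an interval are generated from its covering relations by a self-dual rule. This proves the first claim.

Let $I\subset[u,w]$ be a dihedral interval. Since $\phi$ preserves squares, induction on the rank in $I$ shows that $\phi(I)$ lies in one coset. So $\phi(I)$ is contained in a dihedral interval $I'$ with the same endpoints. In the same way $\phi^{-1}(I')$ lies in a dihedral interval that contains $I$ and has the same endpoints. This interval must be $I$, so $\phi(I)=I'$.
\end{proof}

\begin{lemma}\label{lem:area}
Let $L$ be a finite line in any Coxeter group, and let $\tau$ be a root that is neither in $\langle L\rangle$ nor orthogonal to it. Then $s_\tau s_\rho$ has finite order for at most $42$ points $\rho\in L$.
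\end{lemma}

\begin{proof}
Suppose there are $q\ge43$ such points. By (R1), the group $\Gamma$ generated by $W_L$ and $s_\tau$ is a Coxeter group of rank three. It is irreducible, since $\tau$ is not orthogonal to $L$. It has a finite subgroup with at least $43$ reflections, so it is neither finite nor affine. Hence $\Gamma$ is generated by the reflections in the sides of a hyperbolic triangle, possibly with ideal vertices. Such a triangle has area at least $\pi(1-\frac12-\frac13-\frac17)=\pi/42$.

The mirrors of $W_L$ pass through a common point of the hyperbolic plane. The mirror of $s_\tau$ misses this point, as $\Gamma$ is infinite. It therefore meets $q$ of those mirrors in $q$ distinct points. We obtain a triangle cut into $q-1$ smaller triangles, each a union of chambers. The total area is less than $\pi$, so $q-1<42$, a contradiction.
\end{proof}

From here until the end of the proof of Theorem \ref{thm:dual}, let $W$ be infinite, irreducible and of rank at least three, and fix $u\in W$. We say that a statement holds \textbf{for large $w$} if there is $x\ge u$ such that it holds for every $w\ge x$ and every anti-isomorphism $\phi$ from $[u,w]$ onto an interval $[u',w']$ in any Coxeter group $W'$. We may take $W'$ of finite rank. Since the Bruhat order is directed, we may combine finitely many such statements. Our task is to reach a contradiction for large $w$.

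Call a point \textbf{visible} if its positive root is not in $N(u)$. Only $l(u)$ points are invisible. If $\gamma$ is visible and $w\ge s_\gamma u$, then by Lemma \ref{lem:graph} there is a root $\psi(\gamma)\in N(w')$ with
\[\phi(s_\gamma u)=s_{\psi(\gamma)}w'.\]
The map $\psi$ is injective on points.

\begin{lemma}\label{lem:lines}
Let $L$ be a line with at least two visible points. For large $w$, there is a line $L'$ of $W'$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item Given a visible point $\gamma$, for large $w$ we have $\psi(\gamma)\in L'$ if and only if $\gamma\in L$.
\item Suppose $L$ is infinite. Number the points $\beta_j$ of $L$ and $\rho_j$ of $L'$ as in \eqref{eq:rec}, with
\[N(u)\cap L=\{\beta_1,\dots,\beta_k\},\qquad N(w')\cap L'=\{\rho_1,\dots,\rho_n\},\]
and put $p_j=\psi(\beta_j)$. Given $i\ge1$, for large $w$ we have $n\ge2i$ and
\begin{equation}\label{eq:ends}
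\{p_{k+i},\,p_{1-i}\}=\{\rho_i,\,\rho_{n+1-i}\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a dihedral interval $I\subset W_Lu$ with bottom $u$. We may take it to contain $s_\gamma u$ if $\gamma\in L$, and to have length at least $2i$ if $L$ is infinite. For large $w$ it lies in $[u,w]$. By Lemma \ref{lem:graph}, $\phi(I)$ is a dihedral interval with top $w'$ in some coset $W_{L'}w'$. The line $L'$ is determined by the images of the two atoms of $I$, so it does not depend on $I$. This gives one direction of (i). Part (ii) follows by using \eqref{eq:length} to list the two elements of rank $2i-1$ in $I$ and the two of corank $2i-1$ in $\phi(I)$.

Now suppose $\psi(\gamma)\in L'$, so that $z=\phi(s_\gamma u)$ lies below $w'$ in $W_{L'}w'$. Either $z$ is a coatom of $\phi(I)$, or $z$ and $w'$ bound a dihedral interval containing both coatoms. In the second case we apply Lemma \ref{lem:graph} to $\phi^{-1}$. In both cases $s_\gamma u\in W_Lu$, so $\gamma\in L$.
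\end{proof}

Next we transport the action of a reflection by means of a perspectivity.

\begin{lemma}\label{lem:persp}
Let $L$ be an infinite line, let $\gamma\notin L$ be visible, and put $L_1=s_\gamma L$. For large $w$, projection from $\psi(\gamma)$ defines an isomorphism $\P\langle L'\rangle\to\P\langle L_1'\rangle$. These two projective lines meet, and the projection fixes their common points. Given $\beta\in L$ with $\beta$ and $s_\gamma\beta$ visible, for large $w$ the projection sends $\psi(\beta)$ to $\psi(s_\gamma\beta)$.
\end{lemma}

\begin{proof}
The point $\gamma$ lies on neither $L$ nor $L_1$. By Lemma \ref{lem:lines}(i), both $\langle L'\rangle$ and $\langle L_1'\rangle$ inject into the quotient by $\psi(\gamma)$. For $\beta$ as in the statement, either $s_\gamma\beta=\beta$, or $\gamma,\beta,s_\gamma\beta$ are three collinear points. Hence $\psi(\beta)$ and $\psi(s_\gamma\beta)$ are proportional in the quotient. Taking two such $\beta$, we see that the two planes have the same image. In particular they lie in a common three-dimensional space, and the claims follow.
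\end{proof}

Let $L$ be an infinite line and $c\ge1$. A \textbf{shift} of $L$ by $c$ is a sequence of visible points $\gamma_1,\dots,\gamma_r$ such that
\[\gamma_i\notin s_{\gamma_{i-1}}\cdots s_{\gamma_1}L\ \text{ for all }i,\qquad s_{\gamma_r}\cdots s_{\gamma_1}\beta_j=\pm\beta_{j+c}\ \text{ for all }j.\]
Call $j$ \textbf{good} if the points $s_{\gamma_i}\cdots s_{\gamma_1}\beta_j$ are visible for $0\le i\le r$. All but at most $(r+1)l(u)$ integers are good. Composing the projections of Lemma \ref{lem:persp}, we get a projective transformation $\mu$ of $\P\langle L'\rangle$. For each good $j$, we have $\mu(p_j)=p_{j+c}$ for large $w$.

\begin{lemma}\label{lem:shift}
For large $w$, there is a sign $\epsilon$ such that $\mu(\rho_h)=\rho_{h+\epsilon c}$ for all $h\in\Z$.
\end{lemma}

\begin{proof}
Fix nine integers $i\ge1$ such that $k+i$ is good. By \eqref{eq:ends}, $\mu$ sends the point $p_{k+i}\in\{\rho_i,\rho_{n+1-i}\}$ into $\{\rho_{i+c},\rho_{n+1-i-c}\}$. So at this point $\mu$ agrees with one of the four projective transformations induced by
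\[h\mapsto h+c,\qquad h\mapsto h-c,\qquad h\mapsto n+1-c-h,\qquad h\mapsto n+1+c-h.\]
It agrees with one of them at three distinct points, and therefore equals it. The last two are involutions. But $\mu$ is not an involution, since $\mu^2(p_j)=p_{j+2c}\ne p_j$ when $j$ and $j+c$ are good.
\end{proof}

Shifts exist. To see this, note first that some root $t$ is neither in $\langle L\rangle$ nor orthogonal to it. Otherwise $\langle L\rangle$ would be a $W$-stable subspace containing a root, and hence all of $V$ by irreducibility. We have $(t,\beta_a)=0$ for at most one $a$. The points $s_{\beta_a}t$ are therefore pairwise distinct, and each has the same two properties as $t$. So we may take $t$ visible. Then for all but finitely many $a$,
\begin{equation}\label{eq:a}
(t,\beta_a)\ne0,\quad\text{and }\beta_a\text{ and }s_{\beta_a}t\text{ are visible.}
\end{equation}
For such $a$, put $(\gamma_1,\gamma_2,\gamma_3)=(t,\beta_a,s_{\beta_a}t)$. Then
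\[s_{\gamma_3}s_{\gamma_2}s_{\gamma_1}=s_{\beta_a},\qquad \gamma_1\notin L,\qquad\gamma_2\notin s_{\gamma_1}L,\qquad\gamma_3\notin s_{\gamma_2}s_{\gamma_1}L.\]
Concatenating the triples for $a<a'$ gives a shift by $c=2(a'-a)$ with $r=6$. In particular $c$ can be as large as we like.

\begin{prop}\label{prop:finite}
If $L$ is an infinite line, then $L'$ is a finite line for large $w$.
\end{prop}

\begin{proof}
Take a shift with $r=6$ and $c>8\,l(u)$. There are $c-k>7\,l(u)$ integers $j$ with $j\le0$ and $j+c>k$, so one of them is good. By \eqref{eq:ends}, we have $p_j=\rho_h$ and $p_{j+c}=\rho_{h'}$ with
\[h\in\{1-j,\ n+j\},\qquad h'\in\{j+c-k,\ n+1+k-j-c\}.\]
Thus $|h-h'|$ is either $|c+2j-k-1|$ or $|n+k-c|$. If $L'$ were infinite, Lemma \ref{lem:shift} would give $|h-h'|=c$. In the first case this forces $2j=k+1$ or $2(j+c)=k+1$, contrary to the choice of $j$. The second case is impossible once $n>2c$, which holds for large $w$.
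\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Since $W$ is infinite, it has two non-proportional roots with inner product at most $-1$. This follows from the finiteness of the set of small roots; see \cite{BrH} or \cite[Section 4.7]{BB}. So there is an infinite line $L$. Choose a visible root $t$ as above, and put $x_j=(t,\beta_j)$. This is a nonzero solution of $x_{j-1}+x_{j+1}=\kappa x_j$, where $\kappa\ge2$.

\emph{Suppose that $(x_j)$ is unbounded.} Let $\tilde t=s_{\beta_a}t$, with $a$ as in \eqref{eq:a}. The sequence $(\tilde t,\beta_j)=-x_{2a-j}$ is unbounded too. For each of $t$ and $\tilde t$, choose $43$ visible points of $L$ whose inner product with it has absolute value at least $1$. The joining lines are infinite. By Proposition \ref{prop:finite}, for large $w$ the corresponding lines of $W'$ are all finite, and so is $L'$.

The roots $\psi(t)$ and $\psi(\tilde t)$ lie outside $\langle L'\rangle$, and their span contains $\psi(\beta_a)$. So they are not both orthogonal to $\psi(\beta_a)$. One of them therefore contradicts Lemma \ref{lem:area}.

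\emph{Suppose that $(x_j)$ is bounded.} Then $\kappa=2$ and $x_j$ is a nonzero constant $\xi$. The vector $\delta=\beta_{j+1}-\beta_j$ is independent of $j$, and is orthogonal to $L$ and to $t$. The roots
\[t_i=(s_{\beta_1}s_{\beta_0})^it=t+2i\xi\delta\]
give distinct points, so $t_i$ is visible for some $i\ge1$. We compute
\[s_{t_i}s_t\beta_j=\beta_j+4i\xi^2\delta .\]
This is a root in $\langle L\rangle$, so $c=4i\xi^2$ is a positive integer and the root is $\beta_{j+c}$. Also $t_i\notin s_{t_i}L=s_tL$. Hence $(t,t_i)$ is a shift of $L$ by $c$.

The transformation $\mu$ of this shift is a projection from $\P\langle L'\rangle$ to a second projective line, followed by a projection back. By Lemma \ref{lem:persp}, it fixes a common point of the two lines. On the other hand, for large $w$ the line $L'$ has a finite number $m\ge n>c$ of points, by Proposition \ref{prop:finite}. By Lemma \ref{lem:shift}, $\mu$ is then induced by a rotation of the Euclidean plane $\langle L'\rangle$ through $\pm c\pi/m$. It has no fixed point, a contradiction.
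\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Write $z\in W$ as $z_1z_2$, with $z_1\in W_J$ and $z_2$ minimal in $W_Jz$. Along a twisted edge, $z_2$ weakly increases in the Bruhat order. So for $w\in W_J$, the twisted interval from $w$ to $e$ lies in $W_J$ and is the dual of $[e,w]$. If $W_J$ has an infinite component of rank at least three, then by Theorem \ref{thm:dual} some such interval is not a Bruhat interval.

Conversely, suppose every component of $W_J$ is finite or dihedral. Let $\overline W$ be the Coxeter group obtained from $W$ by changing the label $\infty$ of each infinite component of $W_J$ to a large integer $m$. Then $\overline W_J$ is finite, so the twisted intervals of $\overline W$ are Bruhat intervals.

By Tits' solution of the word problem \cite[Theorem 3.3.1]{BB}, the map $W\to\overline W$ is a bijection on elements of length less than $m$, and preserves their reduced words. Reflections are the elements with a palindromic reduced word of odd length. It follows that the two twisted graphs agree on the elements of length at most $b$, whenever $m>2b$.

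In $\overline W$, the function $l(z_2)-l(z_1)$ differs by a constant from the length of $w_Jz$, where $w_J$ is the longest element of $\overline W_J$. So it increases along twisted edges. Letting $m$ grow, we see that the same holds in $W$. In either group, an element $z$ on a twisted path from $x$ to $y$ therefore has $l(z_2)\le l(y)$ and $l(z_1)\le l(z_2)+l(x)$. Thus $l(z)\le b:=l(x)+2l(y)$. For $m>2b$, the twisted intervals from $x$ to $y$ in $W$ and in $\overline W$ are isomorphic.
\end{proof}

\section{Torus Actions and Proof of Theorem \ref{thm:atlas}}

Let $G$ be indecomposable of infinite type, and let $J\ne S$. Our first step is to find large Bruhat intervals inside $Q_P$. We choose subsets $K'\subset K\subset S$ and an element $u\in W^P$ such that
\begin{itemize}
\item $W_K$ is infinite and irreducible, and $W_{K'}$ is finite;
\item $u$ involves no generator from $K$, and commutes with each element of $W_{K'}$;
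\item $W_K\cap uW_Pu^{-1}=W_{K'}$.
\end{itemize}
These conditions imply $W_{K'}\subset W_P$.

If $W_P$ is finite, we take $K=S$, $K'=J$ and $u=e$. Otherwise, let $K\subset J$ be minimal with $W_K$ infinite. Let $s_1,\dots,s_r$ be a shortest path in the Dynkin diagram outside $K$ such that $s_1$ is adjacent to $K$ and $s_r\notin J$. Put $u=s_1\cdots s_r$, and let $K'$ consist of the elements of $K$ not adjacent to $s_1$. The element $u$ has a unique reduced word, so $u\in W^P$. The first two conditions follow from the minimality of $K$ and of the path.

For the third, take a dominant weight $\lambda$ with stabilizer $W_P$. Then $u\lambda=\lambda-\sum_ic_i\alpha_{s_i}$ with all $c_i>0$. This weight is dominant for $K$, and the generators in $K$ that fix it are those of $K'$. So its stabilizer in $W_K$ is $W_{K'}$.

\begin{lemma}\label{lem:interval}
Let $y_0$ be the longest element of $W_{K'}$, and let $x\in W_K$ be minimal in $xW_{K'}$. Then $xu\in W^P$, and the interval from $(u,u)$ to $(xu,u)$ in $Q_P$ is isomorphic to $[y_0,xy_0]\subset W_K$.
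\end{lemma}

\begin{proof}
By the subword property, $[u,xu]=\{x'u:x'\le x\}$. The minimal element of $xuW_P$ lies in this interval. So it is $x'u$ with $x'\in xW_{K'}$ and $x'\le x$, which forces $x'=x$.

Suppose $(u,u)\preceq(w',v')\preceq(xu,u)$. By \eqref{eq:order} there are $z,z'\in W_P$ with
\[v'\le uz\le w'\le xu\quad\text{and}\quad u\le v'z'.\]
Since $u\in W^P$, the last inequality gives $u\le v'$. Hence $v'$, $uz$ and $w'$ lie in $W_Ku$, and so $z\in W_{K'}$. It follows that $(w',v')=(x'u,y'u)$, where
\[x'\text{ is minimal in }x'W_{K'},\qquad y'\in W_{K'},\qquad y'\le x'\le x.\]
Conversely, every such pair lies in the interval. For the same reason, in comparing two such pairs by \eqref{eq:order} only $z\in W_{K'}$ can occur. So $(x''u,y''u)\preceq(x'u,y'u)$ if and only if $x''z\le x'$ and $y'\le y''z$ for some $z\in W_{K'}$.

Now let $x',x''\in W_K$ be minimal coset representatives and $a',a''\in W_{K'}$. The subword property shows that $x''a''\le x'a'$ if and only if $x''z\le x'$ and $z^{-1}a''\le a'$ for some $z\in W_{K'}$. The bijection $y\mapsto y^{-1}y_0$ reverses the order of $W_{K'}$. Therefore $(x'u,y'u)\mapsto x'y'^{-1}y_0$ is an order embedding. The same criterion shows that $y_0\le x'y'^{-1}y_0\le xy_0$ is equivalent to $y'\le x'\le x$, so its image is $[y_0,xy_0]$.
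\end{proof}

When $|K|\ge3$, this lemma and Theorem \ref{thm:dual} will suffice. When $|K|=2$, the interval is self-dual, and we have to compare torus weights instead. An atlas is not assumed to be equivariant, so we first show that we can make it so. The argument is the usual conjugacy of reductive groups of formal automorphisms; compare \cite{HM}.

A torus action on an affine variety is \textbf{attractive} if some cocharacter grades the coordinate ring nonnegatively, with only constants in degree zero. There is then a unique fixed point.

\begin{lemma}\label{lem:tori}
Let tori $T$ and $T'$ act attractively on affine varieties $Y$ and $Y'$, each equipped with finitely many stable closed subvarieties. Suppose the completed local rings at the fixed points are isomorphic, compatibly with these subvarieties. Then there is an isomorphism $Y\cong Y'$, matching the subvarieties in the same way, under which the two actions commute.
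\end{lemma}

\begin{proof}
Identify both completions with $(A,\m)$. For each $k\ge2$, the automorphisms of $A/\m^k$ that preserve the given ideals form a linear algebraic group. The images in it of the corresponding groups for larger $k$ form a descending chain of closed subgroups, which stabilizes at some $\Gamma_k$. The maps $\Gamma_{k+1}\to\Gamma_k$ are surjective with unipotent kernels. Both tori map compatibly to the $\Gamma_k$.

Choose inductively maximal tori $S_k\subset\Gamma_k$ containing the image of $T$, with $S_{k+1}$ mapping onto $S_k$. The preimage of $S_k$ in $\Gamma_{k+1}$ is the semidirect product of $S_{k+1}$ with the kernel. Any torus in this preimage can be conjugated into $S_{k+1}$ by an element of the kernel. So there are compatible elements $g_k\in\Gamma_k$ that conjugate the image of $T'$ into $S_k$. After changing our identification by $\varprojlim g_k$, the two tori commute on $A$.

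The ring $\C[Y]$ is the sum of the $T$-eigenspaces in $A$, and these are finite dimensional. Each is $T'$-stable and embeds in some $A/\m^k$, so it is spanned by $T'$-eigenvectors. Thus $\C[Y]\subset\C[Y']$, and by symmetry the two rings are equal.
\end{proof}

\begin{lemma}\label{lem:divisors}
If an action of $\C^*$ on an irreducible affine variety fixes two distinct prime divisors pointwise, then it is trivial.
\end{lemma}

\begin{proof}
Let $A=\bigoplus A_i$ be the graded coordinate ring, and suppose $A\ne A_0$. Then $\dim A_0<\dim A$. If degrees of both signs occur, the fixed locus is isomorphic to a proper closed subset of $\operatorname{Spec}A_0$, so it has codimension at least two. Otherwise the fixed locus is $\operatorname{Spec}A_0$, which is irreducible. In neither case does it contain two divisors.
\end{proof}

\begin{prop}\label{prop:ranktwo}
Suppose $|K|=2$. If $x$ as in Lemma \ref{lem:interval} is long enough, then no neighborhood of $f=uP/P$ in $\Pi^{xu}_u$ is stratified-isomorphic to a Kazhdan-Lusztig variety $Y'=X^{w'}_\circ\cap X_{v'}$ in any $H/B_H$.
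\end{prop}

\begin{proof}
Let $\alpha_1,\alpha_2$ be the simple roots of $G$ belonging to $K$. Put $a=-\langle\alpha_2,\alpha_1^\vee\rangle$ and $b=-\langle\alpha_1,\alpha_2^\vee\rangle$, so that $ab\ge4$. The real roots $\gamma_0=\alpha_1+b\alpha_2$ and $\gamma_1=a\alpha_1+\alpha_2$ satisfy
\[p:=-\langle\gamma_0,\gamma_1^\vee\rangle=b(ab-3),\qquad q:=-\langle\gamma_1,\gamma_0^\vee\rangle=a(ab-3).\]
In particular $p\ge1$ and $pq\ge4$. We define two more real roots by
\begin{equation}\label{eq:rel}
\gamma_2=s_{\gamma_1}\gamma_0=p\gamma_1+\gamma_0,\qquad\gamma_3=s_{\gamma_0}\gamma_2=p\gamma_1+(pq-1)\gamma_0.
\end{equation}
None of the four roots is simple, so $s_{\gamma_i}\notin W_{K'}$. Take $x$ with $l(x)\ge7$ and $s_{\gamma_i}\le x$ for all $i$.

Let $Y=\Pi^{xu}_u\cap B_-uP/P$. This is an affine neighborhood of $f$ on which $T$ acts attractively. The $T$-stable curve in $G/B$ joining $u$ to $s_{\gamma_i}u$ lies in $X^{xu}\cap X_u$. So $Y$ contains the orbit $C_i\cong\mathbb A^1$ of $f$ under the root subgroup of $-\gamma_i$, and $T$ acts on $C_i$ by the character $-\gamma_i$.

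Suppose the isomorphism exists. By Lemma \ref{lem:tori}, we may identify $Y$ with $Y'$ so that $T\times T_H$ acts and preserves the strata. By Lemma \ref{lem:interval}, the closed strata through $f$ form an interval of length $l(x)$ in an infinite dihedral group. So exactly two of them are curves, and each one of higher dimension contains two others as divisors. By Lemma \ref{lem:divisors} and induction on dimension, a subtorus acting trivially on the two curves acts trivially on $Y$. Hence $T\times T_H$ acts through a torus of dimension at most two. Since $\gamma_0$ and $\gamma_1$ are independent, $T$ surjects onto this torus.

It follows that the $C_i$ are $T_H$-stable, and that the characters $\gamma_i'$ by which $T_H$ acts on them satisfy the linear relations in \eqref{eq:rel}. The cell $X^{w'}_\circ$ is $T_H$-equivariantly a vector space, whose weights are the inversions of $w'$. These are pairwise non-proportional, so each $C_i$ is a coordinate axis. Thus the $\gamma_i'$ are distinct inversions of $w'$. The closure of $C_i$ in $H/B_H$ contains the point $s_{\gamma_i'}w'$, so $s_{\gamma_i'}w'\in[v',w']$.

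By Lemma \ref{lem:graph}, $[v',w']$ is a dihedral interval in a coset $Dw'$ of a dihedral reflection subgroup $D\subset W_H$. So all $s_{\gamma_i'}$ lie in $D$. The product of two distinct reflections in $W_H$ has order $2$, $3$, $4$, $6$ or $\infty$. As the interval has length at least $7$, the group $D$ is infinite. Its real roots span a plane and form at most two $D$-orbits. Since a Cartan matrix of rank two is symmetrizable, this plane has a $D$-invariant symmetric form for which these roots have positive norm. At most two norms occur.

The product $s_{\gamma_0'}s_{\gamma_1'}$ has infinite order, so $(\gamma_0',\gamma_1')\ne0$. If this number were negative, infinitely many real roots would be nonnegative combinations of $\gamma_0'$ and $\gamma_1'$. All of them would be inversions of $w'$, which is impossible. So it is positive. But then \eqref{eq:rel} gives
\[(\gamma_1',\gamma_1')<(\gamma_2',\gamma_2')<(\gamma_3',\gamma_3'),\]
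and we have three different norms, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atlas}]
In finite type, the atlas of \cite{Hu} restricts to each Schubert variety. In infinite type, choose $K$, $K'$ and $u$ as above, and put $\Pi=\Pi^{xu}_u$. An atlas on a Schubert variety containing $\Pi$ restricts to $\Pi$.

If $|K|\ge3$, then condition (a) and Lemma \ref{lem:interval} make the dual of $[y_0,xy_0]$ a Bruhat interval. We can choose $x$ so that $xy_0$ lies above any given element of $W_K$, and this contradicts Theorem \ref{thm:dual}. This case includes the one where $W_P$ is finite and $|S|\ge3$. If $|K|=2$, then for long $x$ condition (b) contradicts Proposition \ref{prop:ranktwo}.
\end{proof}

\section{An Example in Affine Type A}

Let $W$ be of type $\widetilde A_2$, with simple roots $\alpha_0,\alpha_1,\alpha_2$ and $\delta=\alpha_0+\alpha_1+\alpha_2$. Take $u=e$, so that every point is visible. We follow the proof of Theorem \ref{thm:dual} to get an explicit $w$, without trying to make it short.

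Consider the two infinite lines with points
\[\beta_j=\alpha_1+(j-1)\delta\in L,\qquad\theta_j=\alpha_1+\alpha_2+(j-1)\delta\in L_1.\]
The triples $\{\beta_j,\alpha_2,\theta_j\}$ and $\{\theta_j,\alpha_2-\delta,\beta_{j+1}\}$ are lines of type $A_2$, so $(\alpha_2,\alpha_2-\delta)$ is a shift of $L$ by $1$. We need it only for $0\le j\le9$. The dihedral intervals involved may be taken to have length at most $20$ in $W_L$ and in $W_{L_1}$. Then all elements that we use have length at most $40$ in $W$. They lie below
\[w=(s_0s_1s_2)^{40},\]
because this word is reduced and contains every word of length $40$ as a subword.

Suppose the dual of $[e,w]$ were a Bruhat interval. We would have $n\ge20$ and $\{p_i,p_{1-i}\}=\{\rho_i,\rho_{n+1-i}\}$ for $1\le i\le10$. By the proof of Lemma \ref{lem:shift}, the equations $\mu(p_i)=p_{i+1}$ for $1\le i\le9$ show that $\mu$ moves the $\rho_h$ by one step. But $\mu(p_0)=p_1$, and $\{p_0,p_1\}=\{\rho_1,\rho_n\}$. So $L'$ has exactly $n$ points, and $\mu$ is induced by a rotation through $\pm\pi/n$. This is impossible, because $\mu$ fixes the point where $\P\langle L'\rangle$ meets $\P\langle L_1'\rangle$.

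Hence the dual of $[e,(s_0s_1s_2)^{40}]$ does not occur as an interval in any Coxeter group. The corresponding $120$-dimensional Schubert variety in the affine flag variety of $SL_3$, with its Richardson stratification, has no Kazhdan-Lusztig atlas.

\begin{thebibliography}{GKL22}

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter Groups}. Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BD94]{BD} Y.~Billig and M.~Dyer. Decompositions of Bruhat type for the Kac-Moody groups. \emph{Nova J. Algebra Geom.} 3, 1994.

\bibitem[BH21]{BH} H.~Bao and X.~He. A Birkhoff-Bruhat atlas for partial flag varieties. \emph{Indag. Math.} 32, 2021.

\bibitem[BrH93]{BrH} B.~Brink and R.~Howlett. A finiteness property and an automatic structure for Coxeter groups. \emph{Math. Ann.} 296, 1993.

\bibitem[Dye90]{D1} M.~Dyer. Reflection subgroups of Coxeter systems. \emph{J. Algebra} 135, 1990.

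\bibitem[Dye91]{D2} M.~Dyer. On the ``Bruhat graph'' of a Coxeter system. \emph{Compositio Math.} 78, 1991.

\bibitem[Dye92]{D3} M.~Dyer. Hecke algebras and shellings of Bruhat intervals II: twisted Bruhat orders. In \emph{Kazhdan-Lusztig Theory and Related Topics}, Contemp. Math. 139, 1992.

\bibitem[Ele16]{El} B.~Elek. Toric surfaces with equivariant Kazhdan-Lusztig atlases. arXiv preprint, 2016.

\bibitem[GKL22]{GKL} P.~Galashin, S.~Karp, and T.~Lam. Regularity theorem for totally nonnegative flag varieties. \emph{J. Amer. Math. Soc.} 35, 2022.

\bibitem[HKL]{HKL} X.~He, A.~Knutson, and J.-H.~Lu. Bruhat atlases. Unpublished.

\bibitem[HL15]{HL} X.~He and T.~Lam. Projected Richardson varieties and affine Schubert varieties. \emph{Ann. Inst. Fourier} 65, 2015.

\bibitem[HM89]{HM} H.~Hauser and G.~M\"uller. Algebraic singularities have maximal reductive automorphism groups. \emph{Nagoya Math. J.} 113, 1989.

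\bibitem[Hua19]{Hu} D.~Huang. A Kazhdan-Lusztig atlas on $G/P$. arXiv preprint, 2019.

\bibitem[KLS14]{KLS} A.~Knutson, T.~Lam, and D.~Speyer. Projections of Richardson varieties. \emph{J. Reine Angew. Math.} 687, 2014.

\bibitem[Kum02]{Ku} S.~Kumar. \emph{Kac-Moody Groups, their Flag Varieties and Representation Theory}. Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem[Sni10]{Sn} M.~Snider. \emph{Affine patches on positroid varieties and affine pipe dreams}. PhD thesis, Cornell University, 2010.

\end{thebibliography}

\end{document}
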